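\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\fl}[1]{\lfloor #1/q^N\rfloor}

\begin{document}
\title[The integral estimate in $p$-adic Fourier theory]{A short proof of the integral estimate in $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bannai and Kobayashi which bounds a distribution on the ring of integers of a finite extension $K$ of $\bbQ_p$ in terms of its Schneider-Teitelbaum Fourier transform. The proof applies Coleman's trace operator to a single binomial expansion. It gives for every $K$ the constant which they obtained when the ramification index is at most $p-1$, and it shows that this constant is optimal. As an application, we remove the same restriction from their bounds for Mahler expansions.
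\end{abstract}

\maketitle

\section{Introduction}

At a non-ordinary prime, special values of $L$-functions are interpolated by distributions which need not be bounded. To extract congruences from such a distribution, one has to know how large its integrals over small discs can be. On $\bbZ_p$ the answer is given by Amice's orthonormal basis of the locally analytic functions of a given order \cite{Am}.

Let $K$ be a finite extension of $\bbQ_p$. Schneider and Teitelbaum \cite{ST} used a Lubin-Tate group to identify the $\bbC_p$-valued distributions on $\cO_K$ with the rigid analytic functions on the open unit disc. Bannai and Kobayashi \cite{BK} made this identification quantitative. From their estimate they derived a generalization of Amice's basis, as well as the congruences of Katz and Chellali for Bernoulli-Hurwitz numbers. Our aim is to give a simpler proof of this estimate, in all the forms stated in \cite{BK}.

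To state the results, let $\pi$ be a uniformizer of $K$, let $q$ be the order of the residue field and $e$ the ramification index, and normalize the absolute value by $|p|=p^{-1}$. For $N\geq 0$, let $LA_N=LA_N(\cO_K,\bbC_p)$ be the space of functions which on each coset $a+\pi^N\cO_K$ are given by a convergent series $f(x)=\sum_n a_n(x-a)^n$. We put
$$
\Vert f\Vert_{a,N}=\max_n|a_n\pi^{nN}|,\qquad \Vert f\Vert_{LA_N}=\max_a\Vert f\Vert_{a,N}.
$$
Fix a Lubin-Tate group $\cG$ for $\pi$, with parameter $t$, logarithm $\lambda(t)$ and $p$-adic period $\varpi_p$, and put
$$
\rho(m)=|m!/\varpi_p^m|,\qquad \orho(k)=\max_{m\geq k}\rho(m),\qquad \urho(k)=\min_{0\leq m\leq k}\rho(m).
$$
For a rigid analytic function $\varphi(t)=\sum_k c_kt^k$ on the open unit disc, we write $\mu_\varphi$ for the distribution with Fourier transform $\varphi$, and we put
$$
\Vert\varphi\Vert_N=\max_k\,|c_k|\,\orho(\fl{k}).
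$$

\begin{theorem}\label{theorem; intro}
For any $f\in LA_N$ and $a\in\cO_K$, we have
\begin{equation}\label{equation; intro}
\left|\int_{a+\pi^N\cO_K}f(x)\,d\mu_\varphi\right|\;\leq\;\left|\frac{\pi}{q}\right|^N\Vert f\Vert_{a,N}\,\Vert\varphi\Vert_N .
\end{equation}
For every $K$ and $N$, the constant $|\pi/q|^N$ is the best possible.
\end{theorem}

The main theorem of Bannai and Kobayashi \cite[Theorem 1.1]{BK} is \eqref{equation; intro} with an additional factor $\orho(0)\geq 1$ on the right. Its finer version \cite[Theorem 4.3]{BK} removes this factor when $e\leq p-1$, and contains two further bounds for polynomials $f$. All of these statements are contained in Theorem \ref{theorem; main} below.

As in \cite{BK}, the problem is to bound the derivatives of the power sums $\sum_\tau(t\oplus\tau)^k$, where $\tau$ runs over the $\pi^N$-torsion points of $\cG$. The proof of \cite[Proposition 3.7]{BK} forms the logarithmic derivative of $\prod_\tau(1-(t\oplus\tau)X)$, expands it in a double series, and compares the degrees in $X$ of three factors. It treats the top degree and the case $e\leq p-1$ separately. We write instead $t^{q^N}=[\pi^N]t+\pi h(t)$ and expand
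\begin{equation}\label{equation; binomial}
t^{jq^N}=\sum_{l+m=j}\binom{j}{m}\pi^m\,([\pi^N]t)^l\,h(t)^m .
\end{equation}
Since $[\pi^N]t$ is invariant under translation by $\tau$, its powers can be taken out of the sum over $\tau$. About the remaining factor we need to know only that it is integral. No generating function, degree count or case distinction is needed, and the different bounds of \cite{BK} correspond to different choices of $j$.

As an application, we consider the polynomials $P_n$ of \cite{ST}, given by $\exp(x\lambda(t))=\sum_nP_n(x)t^n$.

\begin{theorem}\label{theorem; mahler}
If $|a_n|/\urho(\fl{n})\to0$, then $\sum_na_nP_n(x\varpi_p)$ converges in $LA_N$. Every $f\in LA_N$ is the sum of a unique series of this kind, and
$$
\Vert f\Vert_{LA_N}\;\leq\;\max_n\frac{|a_n|}{\urho(\fl{n})}\;\leq\;\orho(0)\left|\frac{\pi}{q}\right|^N\Vert f\Vert_{LA_N}.
$$
\end{theorem}

In view of Lemma \ref{lemma; rho}, this is \cite[Theorem 1.2]{BK} with the constant $c$ there equal to $1$ for every $K$. It also replaces $\orho(0)^{-2}$ by $\orho(0)^{-1}$ in \cite[Corollary 1.3]{BK}.

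Our tools are known ones. The reduction to power sums is that of \cite{BK}. The trace operator is due to Coleman \cite{Col}. Estimating it on powers of $t$ by means of $[\pi]t=\pi t+t^q$ and the projection formula is familiar from the theory of $(\varphi,\Gamma)$-modules; see for example \cite[Proposition 2.2]{FX}. The fact about divided powers used in Lemma \ref{lemma; divided} goes back to Hurwitz \cite{Hu}. An expansion similar to \eqref{equation; binomial}, for the powers of $\lambda([\pi^N]t)$, occurs in \cite[Proposition 4.5]{BK}, where it serves to bound $P_n$ from above. Our contribution is the observation that \eqref{equation; binomial} also gives the main estimate, together with the identity of Lemma \ref{lemma; rho}, which gives the optimal constant.

Among later works, Kings and Sprang \cite{KS} deduce a generalization of the Schneider-Teitelbaum isomorphism from the Scholze-Weinstein classification of $p$-divisible groups. Katagiri \cite{Kat1,Kat2}, building on Ardakov and Berger \cite{AB}, computes the norms of the functions $P_n(x\varpi_p)$ exactly for unramified $K$ and a particular parameter. We know of no earlier proof of the integral estimate other than the one in \cite{BK}.

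\section{Schneider-Teitelbaum's $p$-adic Fourier theory}

We put $\Lambda=\cO_{\bbC_p}[[t]]$ and $\kappa_x(t)=\exp(x\varpi_p\lambda(t))\in\bbC_p[[t]]$. We use the following standard facts, which are also the starting point of \cite{BK}.

\begin{enumerate}
\item[(a)] (Lubin-Tate \cite{LT}.) We have $[\pi]t\equiv t^q \bmod\pi$ and $\cG[\pi^N]\cong\cO_K/\pi^N$. After replacing $t$ by a suitable element of $t+t^2\cO_K[[t]]$, we have $[\pi]t=\pi t+t^q$. We call such a parameter \emph{special}.
\item[(b)] (Tate \cite{Ta}; see \cite[\S3]{ST}.) The $\cO_K$-module
$$
\mathrm{Hom}_{\cO_{\bbC_p}}(\cG,\widehat{\bbG}_m)\cong\mathrm{Hom}_{\bbZ_p}(T_p\cG,T_p\widehat{\bbG}_m)
$$
is free of rank one, and $\varpi_p$ is by definition chosen so that $\kappa_1$ is a generator. Thus $\kappa_x\in\Lambda$ for $x\in\cO_K$, and $(x,\tau)\mapsto\kappa_x(\tau)$ is a perfect pairing between $\cO_K/\pi^N$ and $\cG[\pi^N]$.
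\item[(c)] (\cite[Appendix]{ST}.) We have $|\varpi_p|=p^{-1/(p-1)}|\pi|^{-1/(q-1)}$.
\end{enumerate}

Let $D=\varpi_p^{-1}\lambda'(t)^{-1}d/dt$ be the derivative with respect to $z=\varpi_p\lambda(t)$. It commutes with translations on $\cG$, and
\begin{equation}\label{equation; D}
D\kappa_x=x\kappa_x,\qquad D\bigl(g([\pi]t)\bigr)=\pi\,(Dg)([\pi]t).
\end{equation}
We regard power series as functions on $\cG$. The change of parameter in (a) then has no effect on $D$, on $\kappa_x$ or on the ideals $t^k\Lambda$.

A distribution on $\cO_K$ is a linear form on $\bigcup_NLA_N$ which is continuous on each $LA_N$. The following theorem defines $\mu_\varphi$. We use it for no other purpose, and we will recover it from our estimates in Remark \ref{remark; ST}.

\begin{theorem}[{Schneider-Teitelbaum \cite[Theorems 2.3 and 3.6]{ST}}]\label{theorem; ST}
The Fourier transform $F_\mu(t)=\int_{\cO_K}\kappa_x(t)\,d\mu(x)$, $|t|<1$, gives a bijection from the distributions on $\cO_K$ to the rigid analytic functions on the open unit disc over $\bbC_p$.
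\end{theorem}

Let $\tau\in\cG[\pi^N]$. For $t$ near $0$, the series $\kappa_x(t\oplus\tau)=\kappa_x(\tau)\sum_nx^nz^n/n!$ converges in $LA_N$. Integrating it against $\mu_\varphi$ and comparing the coefficients of $z^n$, we obtain
\begin{equation}\label{equation; twisted moment}
\int_{\cO_K}x^n\kappa_x(\tau)\,d\mu_\varphi=(D^n\varphi)(\tau).
\end{equation}
Since $D^n(\kappa_{-a}\varphi)=\kappa_{-a}\,(D-a)^n\varphi$, it follows that the integral of $(x-a)^n\kappa_{x-a}(\tau)$ is $D^n(\kappa_{-a}\varphi)(\tau)$. We sum over $\tau$ and use the orthogonality of characters to get
\begin{equation}\label{equation; moment}
\int_{a+\pi^N\cO_K}(x-a)^n\,d\mu_\varphi=\frac{1}{q^N}\,D^n\sum_{\tau\in\cG[\pi^N]}(\kappa_{-a}\varphi)(t\oplus\tau)\,\Big|_{t=0}.
\end{equation}
This is the formula which \cite[\S4]{BK} takes as the definition of $\mu_\varphi$.

\section{Power sums}

The goal of this section is Proposition \ref{proposition; power sum}, which bounds the right hand side of \eqref{equation; moment}. We put
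$$
\orho[0,d]=\max_{0\leq m\leq d}\rho(m),\qquad \theta=|\pi|^{1-\frac1{q-1}}\leq1 .
$$
Let $s_p(m)$ be the sum of the digits of $m$ in base $p$. By (c) and Legendre's formula,
$$
\rho(m)=|\pi|^{m/(q-1)}\,p^{s_p(m)/(p-1)}.
$$
In particular $\rho(m)$ decays exponentially, so that $|c_k|\orho(\fl{k})\to0$ for every rigid analytic function $\sum_k c_kt^k$ on the open unit disc. We also have
\begin{equation}\label{equation; rho}
\rho(l+m)=\left|\binom{l+m}{m}\right|\rho(l)\rho(m),\qquad
\frac{|\pi|^m}{\rho(m)}\leq\theta^m,\qquad
\left|\frac{q!}{\pi\varpi_p^{q-1}}\right|=1 .
\end{equation}

In the proof of Theorem \ref{theorem; intro}, the first lemma serves only to remove the factor $\orho(0)$. The inequality $\leq$ is in \cite[Proposition 3.1]{BK}.

\begin{lemma}\label{lemma; rho}
For every $k\geq0$, we have $\orho(k)=\orho(0)\,\urho(k)$.
\end{lemma}

\begin{proof}
For $l\leq k\leq m$ we have $\rho(m)\leq\rho(m-l)\rho(l)\leq\orho(0)\rho(l)$, which gives $\leq$. Conversely, choose $n$ with $\rho(n)=\orho(0)$. The $n$-th finite difference of $\binom{x}{n}$ is $1$, so $\binom{m}{n}$ is a $p$-adic unit for some $m$ with $k\leq m\leq k+n$. Then $0\leq m-n\leq k$, and
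$\orho(k)\geq\rho(m)=\rho(n)\rho(m-n)\geq\orho(0)\urho(k)$.
\end{proof}

For $g\in\bbC_p[[t]]$ and $d\geq 0$, we put
$$
|g|_d=\max_{0\leq n\leq d}|(D^ng)(0)|.
$$
This seminorm vanishes on the multiples of $t^{d+1}$, and Leibniz's rule gives $|g_1g_2|_d\leq|g_1|_d\,|g_2|_d$. For a different parameter, the following bound is obtained in the proof of \cite[Proposition 3.5]{BK} from estimates for the powers of $\lambda$. For a special parameter it can be read off from the equation $[\pi]t=\pi t+t^q$.

\begin{lemma}\label{lemma; divided}
If $t$ is special, then $|t^l|_d\leq\rho(l)$ for all $l,d\geq0$. Consequently $|g|_d\leq\orho[0,d]$ for all $g\in\Lambda$.
\end{lemma}

\begin{proof}
Put $u=\varpi_pt$ and $b_n=(D^nu)(0)$, so that $b_0=0$ and $b_1=1$. By Leibniz's rule,
\begin{equation}\label{equation; partitions}
D^n(u^l/l!)(0)=\sum b_{\#B_1}\cdots b_{\#B_l},
\end{equation}
where the sum is over the unordered partitions of $\{1,\dots,n\}$ into $l$ non-empty sets $B_1,\dots,B_l$. Hence it suffices to show that $|b_n|\leq1$ for all $n$. Applying $D^n$ to $u([\pi]t)=\pi u+\varpi_p^{1-q}u^q$ and using \eqref{equation; D}, we get
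$$
(\pi^{n-1}-1)\,b_n=\frac{q!}{\pi\varpi_p^{q-1}}\,D^n(u^q/q!)(0).
$$
By \eqref{equation; rho} and \eqref{equation; partitions}, the right hand side is a polynomial in $b_1,\dots,b_{n-1}$ with coefficients in $\cO_{\bbC_p}$. Since $\pi^{n-1}-1$ is a unit for $n\geq2$, we conclude by induction.
\end{proof}

Next we recall Coleman's trace operator \cite{Col}, with a proof.

\begin{lemma}\label{lemma; trace}
There is a surjective $\cO_{\bbC_p}$-linear map $\psi:\Lambda\to\Lambda$ such that
\begin{equation}\label{equation; trace}
\sum_{\tau\in\cG[\pi^N]}g(t\oplus\tau)=\pi^N(\psi^Ng)([\pi^N]t)
\end{equation}
for all $g\in\Lambda$ and $N\geq 0$. It satisfies $\psi^N\bigl(([\pi^N]t)^l\,g\bigr)=t^l\,\psi^Ng$.
\end{lemma}

\begin{proof}
We may take $t$ special. Since $[\pi]t\equiv t^q\bmod\pi$, successive approximation modulo powers of $\pi$ gives $g=\sum_{r=0}^{q-1}t^rg_r([\pi]t)$ with $g_r\in\Lambda$. The series $t\oplus\tau$ for $\tau\in\cG[\pi]$ are the roots of $X^q+\pi X-[\pi]t$. The sum of their $r$-th powers is therefore $q$ for $r=0$, zero for $0<r<q-1$, and $(1-q)\pi$ for $r=q-1$. So \eqref{equation; trace} holds for $N=1$ with
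$$
\psi g=(q/\pi)\,g_0+(1-q)\,g_{q-1}.
$$
As \eqref{equation; trace} determines $\psi g$, the map $\psi$ is well defined and linear, and it is surjective because $1-q$ is a unit. The case of general $N$ follows by induction, summing first over the cosets of $\cG[\pi]$. The last assertion follows from \eqref{equation; trace} and $[\pi^N](t\oplus\tau)=[\pi^N]t$.
\end{proof}

\begin{proposition}\label{proposition; power sum}
For $j,d,N\geq0$ and $\varphi\in t^{jq^N}\Lambda$, we have
$$
|\psi^N\varphi|_d\;\leq\;\orho[0,d]\,\rho(j)\,\theta^{\max\{j-d,\,0\}}.
$$
\end{proposition}

\begin{proof}
The statement does not depend on the parameter, so we take $t$ special. Write $\varphi=t^{jq^N}g$ with $g\in\Lambda$, and $t^{q^N}=[\pi^N]t+\pi h$ with $h\in t\cO_K[[t]]$. By \eqref{equation; binomial} and Lemma \ref{lemma; trace},
$$
\psi^N\varphi=\sum_{l+m=j}\binom{j}{m}\pi^m\,t^l\,\psi^N(gh^m),\qquad \psi^N(gh^m)\in\Lambda .
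$$
By Lemma \ref{lemma; divided} and \eqref{equation; rho}, the term of index $(l,m)$ has seminorm at most
$$
\left|\binom{j}{m}\pi^m\right|\rho(l)\,\orho[0,d]=\rho(j)\,\frac{|\pi|^m}{\rho(m)}\,\orho[0,d]\leq\rho(j)\,\theta^m\,\orho[0,d].
$$
Its seminorm is zero unless $l\leq d$, that is, unless $m\geq j-d$.
\end{proof}

\section{The integral estimate}

We can now prove the precise form of Theorem \ref{theorem; intro}. The parameter $t$ is arbitrary.

\begin{theorem}\label{theorem; main}
Let $a\in\cO_K$ and $f\in LA_N$.\\
i) Suppose that $f$ is a polynomial of degree at most $d$ on $a+\pi^N\cO_K$, and that $\varphi\in t^k\Lambda$. Then for every integer $j$ with $0\leq j\leq\fl{k}$,
\begin{equation}\label{equation; main}
\left|\int_{a+\pi^N\cO_K}f\,d\mu_\varphi\right|\leq\orho[0,d]\,\rho(j)\,\theta^{\max\{j-d,\,0\}}\left|\frac{\pi}{q}\right|^N\Vert f\Vert_{a,N}.
\end{equation}
ii) The inequality \eqref{equation; intro} holds for every rigid analytic function $\varphi$ on the open unit disc.\\
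iii) For every $N$, there are $a$, $f$ and $\varphi$ for which the two sides of \eqref{equation; intro} are equal and non-zero.
\end{theorem}

\begin{proof}
For $\varphi\in\Lambda$, the formulas \eqref{equation; moment}, \eqref{equation; trace} and \eqref{equation; D} give
\begin{equation}\label{equation; psi moment}
\int_{a+\pi^N\cO_K}\left(\frac{x-a}{\pi^N}\right)^nd\mu_\varphi=\left(\frac{\pi}{q}\right)^N\bigl(D^n\psi^N(\kappa_{-a}\varphi)\bigr)(0).
\end{equation}
Hence i) is Proposition \ref{proposition; power sum} applied to $\kappa_{-a}\varphi\in t^{jq^N}\Lambda$.

For ii), let $f$ first be a polynomial. If $\varphi=t^k$, we choose $j$ in i) so that $\rho(j)=\urho(\fl{k})$. Then $\orho[0,d]\rho(j)\leq\orho(\fl{k})$ by Lemma \ref{lemma; rho}, which gives \eqref{equation; intro}. The case $\varphi=\sum_k c_kt^k$ follows, because the right hand side of \eqref{equation; moment} is a finite linear combination of derivatives of $\varphi$ at points of the open unit disc, and so may be computed term by term. We pass to a general $f$ by the continuity of $\mu_\varphi$ on $LA_N$.

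For iii), choose $n$ with $\rho(n)=\orho(0)$, and $\varphi\in\Lambda$ with $\psi^N\varphi=t^n$. Take $a=0$ and $f=(x/\pi^N)^n$. By \eqref{equation; psi moment}, the left hand side of \eqref{equation; intro} is $|\pi/q|^N\orho(0)$. The right hand side is no larger, since $\Vert f\Vert_{0,N}=1$ and $\Vert\varphi\Vert_N\leq\orho(0)$.
\end{proof}

\begin{remark}
Theorem \ref{theorem; main} contains the five inequalities of \cite[Theorem 4.3]{BK}. For $\varphi=t^k$, the choices $j=0$ and $j=\fl{k}$ in \eqref{equation; main} bound the integral by $|\pi/q|^N\Vert f\Vert_{a,N}$ times
$$
\orho[0,d]\qquad\text{and}\qquad\orho(0)\,|\pi|^{k_0\left(1-\frac1{q-1}\right)}\,\orho(\fl{k})
$$
respectively, where $k_0=\max\{\fl{k}-d,0\}$. These are the first two. The other three, two of which are stated there for $e\leq p-1$, follow from ii). In particular, we have all the estimates which \cite[\S5]{BK} uses to prove the congruences of Katz and Chellali.
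\end{remark}

\section{Relations to Amice's and Schneider-Teitelbaum's results}

In this section we deduce Theorem \ref{theorem; mahler}. We need the upper bound of \cite[Proposition 4.5]{BK}, which we prove by a variant of the argument given there.

\begin{proposition}\label{proposition; P}
We have $\Vert P_n(x\varpi_p)\Vert_{LA_N}\leq\urho(\fl{n})^{-1}$.
\end{proposition}

\begin{proof}
Let $M$ be the set of series $\sum_n c_nt^n$ such that $|c_n|\leq\urho(\fl{n})^{-1}$ for all $n$. Since this bound is non-decreasing in $n$, the set $M$ is a $t$-adically closed $\Lambda$-module which does not depend on the parameter. We take $t$ special. The norm $\Vert\cdot\Vert_{a,N}$ of a polynomial is its supremum on $a+\pi^N\cO_{\bbC_p}$, and $\kappa_{a+\pi^Ny}(t)=\kappa_a(t)\kappa_y([\pi^N]t)$. So it suffices to show that $\kappa_y([\pi^N]t)\in M$ for $y\in\cO_{\bbC_p}$.

Write $\kappa_y=\sum_l\beta_lu^l/l!$ with $u=\varpi_pt$. Applying $D^n$ at $0$ gives
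$$
y^n=\beta_n+\sum_{l<n}\beta_l\,D^n(u^l/l!)(0),
$$
so $|\beta_n|\leq1$ by Lemma \ref{lemma; divided} and induction. With $h$ as in \eqref{equation; binomial}, we have
$$
\frac{(\varpi_p[\pi^N]t)^l}{l!}=\sum_{i+m=l}\frac{\varpi_p^i\,t^{iq^N}}{i!}\cdot\frac{(-\varpi_p\pi h)^m}{m!}.
$$
In each term the first factor lies in $M$, and the second lies in $\Lambda$ by \eqref{equation; rho}.
\end{proof}

By \eqref{equation; rho}, we have
\begin{equation}\label{equation; lower}
\urho(\fl{n})\geq|\pi|^{n/q^N}.
\end{equation}
Hence for fixed $|t|<1$, the series $\kappa_x(t)=\sum_nP_n(x\varpi_p)t^n$ converges in $LA_N$ when $N$ is large. Every distribution $\mu$ therefore satisfies
\begin{equation}\label{equation; coefficients}
F_\mu(t)=\sum_{n=0}^\infty t^n\int_{\cO_K}P_n(x\varpi_p)\,d\mu\qquad(|t|<1).
\end{equation}
Let $V_N\subset LA_N$ be the dense subspace of functions which are polynomial on each coset of $\pi^N\cO_K$. By (b), the functions $x^i\kappa_x(\tau)$ with $i\geq0$ and $\tau\in\cG[\pi^N]$ form a basis of $V_N$.

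\begin{proof}[Proof of Theorem \ref{theorem; mahler}]
The convergence and the first inequality follow from Proposition \ref{proposition; P}. By \eqref{equation; coefficients}, the only possible coefficients of an expansion of $f$ are $a_n=\int_{\cO_K}f\,d\mu_{t^n}$. These satisfy the second inequality by Theorem \ref{theorem; intro} and Lemma \ref{lemma; rho}.

Because of this uniform bound, it suffices to check that $|a_n|/\urho(\fl{n})\to0$ when $f=x^i\kappa_x(\tau)$ with $\tau\in\cG[\pi^N]$. In this case $a_n=(D^it^n)(\tau)$ by \eqref{equation; twisted moment}. Since $\lambda'(t)\in\cO_K[[t]]^\times$, we get $|a_n|\leq|\varpi_p|^{-i}|\tau|^{n-i}$ for $n>i$. As $|\tau|^{q^N}=|\pi h(\tau)|<|\pi|$, the limit follows from \eqref{equation; lower}.

Finally, the Dirac distribution at $b\in\cO_K$ has Fourier transform $\kappa_b=\sum_nP_n(b\varpi_p)t^n$. Applying Theorem \ref{theorem; intro} to the tails of this series, we obtain $f(b)=\sum_na_nP_n(b\varpi_p)$.
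\end{proof}

For $K=\bbQ_p$, $\cG=\widehat{\bbG}_m$ and $\varpi_p=1$, we have $\orho(0)=|\pi/q|=1$ and $\urho(k)=|k!|$. Theorem \ref{theorem; mahler} then becomes Amice's theorem \cite{Am} that the functions $\lfloor n/p^N\rfloor!\binom{x}{n}$ are an orthonormal basis of $LA_N$.

\begin{remark}\label{remark; ST}
As in \cite{BK}, the estimates also prove Theorem \ref{theorem; ST}, so that our arguments rest on (a), (b) and (c) alone. Indeed, $F_\mu$ is rigid analytic by \eqref{equation; coefficients}, and it determines $\mu$ on each $V_N$ by the computation which gave \eqref{equation; twisted moment}. Thus the Fourier transform is injective. Conversely, given $\varphi$, take \eqref{equation; twisted moment} as the definition of a linear form on $\bigcup_NV_N$. Then \eqref{equation; moment} holds, and the proof of Theorem \ref{theorem; main} shows that this form is bounded on $V_N$ for the norm of $LA_N$. Its continuous extensions to the spaces $LA_N$ are compatible, because the inclusions $LA_N\subset LA_{N+1}$ are continuous. They define a distribution $\mu$ with $(D^nF_\mu)(0)=\int x^nd\mu=(D^n\varphi)(0)$ for all $n$, and hence $F_\mu=\varphi$.
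\end{remark}

\end{document}
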